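\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\title{The H\"ormander index in the infinite-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad We extend the formulas of Zhou, Wu and Zhu,
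which express the H\"ormander index by the triple index, to all symplectic
Banach spaces. The symplectic form may be weak, and neither compactness nor
transversality is assumed. In a strong symplectic Hilbert space we then
determine all quadruples of Lagrangian subspaces for which the H\"ormander
index exists. For each of them we give two formulas for the index, which
remain valid when the triple indices are infinite.

\medskip
\noindent\textbf{Keywords}\quad Maslov index, H\"ormander index, triple index,
Fredholm pair, cross ratio

\noindent\textbf{MSC}\quad 53D12, 58J30, 47A53

\section{Introduction}\label{s:intro}

Let $(X,\omega)$ be a complex symplectic Banach space with two Lagrangian
subspaces $\mu_1,\mu_2$. Denote by $\Ff(\mu_1,\mu_2)$ the space of Lagrangian
subspaces which form a Fredholm pair of index $0$ with each of them, and let
$\lambda_1,\lambda_2\in\Ff(\mu_1,\mu_2)$. For a path $\lambda$ from
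$\lambda_1$ to $\lambda_2$ in $\Ff(\mu_1,\mu_2)$, and for a path $\mu$ from
$\mu_1$ to $\mu_2$ in $\Ff(\lambda_1,\lambda_2)$, consider the differences of
Maslov indices
\begin{align*}
s(\lambda;\mu_1,\mu_2)&:=\Mas\{\lambda,\mu_2\}-\Mas\{\lambda,\mu_1\},\\
s(\lambda_1,\lambda_2;\mu)&:=\Mas\{\lambda_2,\mu\}-\Mas\{\lambda_1,\mu\}.
\end{align*}
Let $\Ss(\lambda_1,\lambda_2;\mu_1,\mu_2)\subset\ZZ$ be the set of values of
$s(\lambda;\mu_1,\mu_2)$ over all such paths $\lambda$. If this set has exactly
one element, we say that the \emph{H\"ormander index exists}, and we denote the
element by $s(\lambda_1,\lambda_2;\mu_1,\mu_2)$.

In finite dimensions the index always exists. It goes back to L. H\"ormander
\cite[Sect.~3.3]{Ho71}, who treated the transversal case. Y. Zhou, L. Wu and
C. Zhu \cite[Theorem 1.1]{ZWZ18} proved that any four Lagrangian subspaces of a
finite-dimensional space satisfy
\begin{equation}\label{e:ZWZ}
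s(\lambda_1,\lambda_2;\mu_1,\mu_2)
=i(\lambda_1,\mu_1,\mu_2)-i(\lambda_2,\mu_1,\mu_2)
=i(\lambda_1,\lambda_2,\mu_2)-i(\lambda_1,\lambda_2,\mu_1),
\end{equation}
where $i(\cdot,\cdot,\cdot)$ is the triple index of J. J. Duistermaat
\cite{Du76}. Later work in finite dimensions relates these indices to
oscillation theory \cite{How21}, to the comparative index \cite{ESS23}, and to
eigenvalue interlacing for self-adjoint extensions with finite defect numbers
\cite{BCLS26}.

In infinite dimensions, B. Booss-Bavnbek and K. Furutani \cite{BoFu99} defined
the index in strong symplectic Hilbert spaces when
$\dim\mu_1/(\mu_1\cap\mu_2)<+\infty$. B. Booss-Bavnbek and C. Zhu
\cite[\S3.4]{BoZh18} defined it in symplectic Banach spaces, with $\mu_2$ a
compact perturbation of $\mu_1$. P. Kirk and M. Lesch \cite[\S6]{KiLe04}
studied a triple index in Hilbert spaces, also under a compactness condition.
The closest infinite-dimensional analogue of \eqref{e:ZWZ} known to us is due to
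H. Vit\'orio \cite[\S1]{Vi24}. It lies within the setting of \cite{BoFu99}, one
reference space being obtained from the other by a symplectic reduction of
finite codimension.

Our first result needs no such relation between $\mu_1$ and $\mu_2$. The triple
index is now allowed to take the value $+\infty$ (see Definition
\ref{d:triple} below).

\begin{theorem}\label{t:triple}
Let $(X,\omega)$ be a symplectic Banach space and
$\lambda_1,\lambda_2\in\Ff(\mu_1,\mu_2)$. The following equalities hold in
$\ZZ\cup\{+\infty\}$.
\begin{enumerate}
\item[(a)] For each path $\lambda$ from $\lambda_1$ to $\lambda_2$ in
$\Ff(\mu_1,\mu_2)$,
\begin{equation}\label{e:main-a}
i(\lambda_1,\mu_1,\mu_2)=s(\lambda;\mu_1,\mu_2)+i(\lambda_2,\mu_1,\mu_2).
\end{equation}
\item[(b)] For each path $\mu$ from $\mu_1$ to $\mu_2$ in
$\Ff(\lambda_1,\lambda_2)$,
\begin{equation}\label{e:main-b}
i(\lambda_1,\lambda_2,\mu_2)=s(\lambda_1,\lambda_2;\mu)+i(\lambda_1,\lambda_2,\mu_1).
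\end{equation}
\end{enumerate}
In each case, if one of the two triple indices is finite, then so is the other,
and the difference of Maslov indices does not depend on the path.
\end{theorem}

The H\"ormander index may exist even though the triple indices are infinite. In
the Hilbert case we can say exactly when it exists. Call a Hermitian form $q$
on a normed space \emph{essentially non-positive} if, for each $\delta>0$, every
subspace on which $q(y,y)\geq\delta\|y\|^2$ is finite-dimensional. Call it
\emph{essentially non-negative} if $-q$ is essentially non-positive. The form
$Q(\cdot,\cdot;\cdot)$ is recalled in \eqref{e:Q}.

\begin{theorem}\label{t:exist}
Let $(X,\omega)$ be a strong symplectic Hilbert space, with
$\omega(x,y)=\langle Jx,y\rangle$ and $J^2=-I$. Let
$\lambda_1,\lambda_2\in\Ff(\mu_1,\mu_2)$.
\begin{enumerate}
\item[(a)] The H\"ormander index exists if and only if the two forms
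$Q(\mu_1,\mu_2;\lambda_j)$, $j=1,2$, are both essentially non-positive or both
essentially non-negative. Otherwise $\Ss(\lambda_1,\lambda_2;\mu_1,\mu_2)$ is
empty or equal to $\ZZ$.
\item[(b)] If both forms are essentially non-positive, then for all small $t>0$
we have
\begin{equation}\label{e:regularized}
s(\lambda_1,\lambda_2;\mu_1,\mu_2)
=i(\lambda_1,\mu_1,e^{tJ}\mu_2)-i(\lambda_2,\mu_1,e^{tJ}\mu_2),
\end{equation}
and both terms are finite. If both forms are essentially non-negative, the same
holds with $\mu_1$ and $\mu_2$ interchanged.
\end{enumerate}
\end{theorem}

The third result reads the index off a form on a finite-dimensional space.
Lemma \ref{l:push} moves each $\lambda_j$, by an explicit finite-dimensional
rotation, to a Lagrangian subspace $\lambda_j'$ complementary to both $\mu_1$
and $\mu_2$. We call $\lambda_j'$ a \emph{push-off} of $\lambda_j$; it equals
$\lambda_j$ when $\lambda_j$ is already complementary to both. The \emph{cross
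ratio} $R:\mu_1\to\mu_1$ is the projection $\mu_1\to\mu_2$ along $\lambda_1'$
followed by the projection $\mu_2\to\mu_1$ along $\lambda_2'$.

\begin{theorem}\label{t:signature}
Let $(X,\omega)$ be a symplectic Banach space and
$\lambda_1,\lambda_2\in\Ff(\mu_1,\mu_2)$. Assume that
\begin{enumerate}
\item[(i)] the natural map $\mu_2\to X/\mu_1$ is compact, or merely strictly
singular; or
\item[(ii)] $X$ is a strong symplectic Hilbert space and the condition in
Theorem \ref{t:exist}(a) holds.
\end{enumerate}
Then the H\"ormander index exists, the sum $E$ of the root spaces of $R$
belonging to negative eigenvalues is finite-dimensional, and
\begin{equation}\label{e:signature}
s(\lambda_1,\lambda_2;\mu_1,\mu_2)=\sign\bigl(Q(\mu_1,\mu_2;\lambda_1')|_E\bigr).
\end{equation}
\end{theorem}

When $\dim X<+\infty$, Theorem \ref{t:triple} gives back \eqref{e:ZWZ}, which
is an ingredient of our proof. The model for Theorem \ref{t:exist}(a) is the
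theorem of M. F. Atiyah and I. M. Singer \cite{AtSi69} on the three components
of the space of self-adjoint Fredholm operators. Here, however, the forms
$Q(\mu_1,\mu_2;\lambda_j)$ need not be Fredholm, since $\mu_1+\mu_2$ need not be
closed. Formula \eqref{e:signature} is akin to the Birman--Schwinger principle
for the spectral flow of relatively compact perturbations (see \cite{Pu09}).
Example \ref{x:infinite} gives a quadruple covered by \eqref{e:regularized} and
\eqref{e:signature} which satisfies no compactness condition and in which any
three members have infinite triple index. Outside the strong Hilbert case we
obtain only sufficient conditions for existence.

In \S\ref{s:maslov} we collect the facts about the Maslov index that we use. In
\S\ref{s:calculation} we follow the triple index along a path and prove Theorem
\ref{t:triple}. In \S\ref{s:existence} we prove Theorems \ref{t:exist} and
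\ref{t:signature}.

All vector spaces are complex, sesquilinear forms are linear in the first
variable, and paths are continuous. For a Hermitian form $q$ we write
$m^0(q):=\dim\ker q$, and $m^\pm(q)\leq+\infty$ is the supremum of the
dimensions of finite-dimensional subspaces on which $\pm q$ is positive
definite. We set $\sign q:=m^+(q)-m^-(q)$. The $q$-orthogonal space of a
subspace $G$ is $G^q$. If $X=\alpha\oplus\beta$ and $A:\alpha\to\beta$ is
linear, then $\Gr(A):=\{x+Ax;\,x\in\alpha\}$.

\section{The Maslov index in symplectic Banach spaces}\label{s:maslov}

This section fixes the setting, which is that of \cite{BoZh18}.

\begin{definition}
Let $X$ be a Banach space with a bounded skew-Hermitian form $\omega$. For a
subspace $\alpha$, set
$\alpha^\omega:=\{x\in X;\,\omega(x,y)=0\text{ for all }y\in\alpha\}$.
\begin{enumerate}
\item[(a)] We call $(X,\omega)$ a \emph{symplectic Banach space} if
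$X^\omega=\{0\}$. It is a \emph{strong symplectic Hilbert space} if $X$ is a
Hilbert space and $\omega(x,y)=\langle Jx,y\rangle$ with $J$ invertible. In
that case we pass to an equivalent inner product for which $J^2=-I$.
\item[(b)] A subspace $\alpha$ is \emph{isotropic} if
$\alpha\subset\alpha^\omega$, \emph{Lagrangian} if $\alpha=\alpha^\omega$, and
\emph{symplectic} if $\alpha\cap\alpha^\omega=\{0\}$. The set $\Ll(X)$ of
Lagrangian subspaces carries the gap topology.
\item[(c)] Closed subspaces $\alpha,\beta$ form a \emph{Fredholm pair} if the
natural map $\alpha\to X/\beta$ is a Fredholm operator. Its index
$\dim(\alpha\cap\beta)-\dim X/(\alpha+\beta)$ is the \emph{index} of the pair.
For $\mu\in\Ll(X)$, let $\Ff(\mu)$ consist of all $\lambda\in\Ll(X)$ for which
$(\lambda,\mu)$ is a Fredholm pair of index $0$.
\item[(d)] We set $\Ff(\mu_1,\mu_2):=\Ff(\mu_1)\cap\Ff(\mu_2)$ and
$\Tt(\mu_1,\mu_2):=\{\lambda\in\Ll(X);\,X=\lambda\oplus\mu_1=\lambda\oplus\mu_2\}$.
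\end{enumerate}
\end{definition}

The sets $\Ff(\mu)$ and $\Tt(\mu_1,\mu_2)$ are open in $\Ll(X)$. If
$X=\alpha\oplus\beta$ with closed $\alpha,\beta$, then $A\mapsto\Gr(A)$ is a
homeomorphism from the bounded operators $\alpha\to\beta$ onto the closed
complements of $\beta$ (see \cite[\S IV.4]{Ka95} and
\cite[Appendix A]{BoZh18}).

Non-degeneracy of $\omega$ has the following elementary consequences. Two
complementary isotropic subspaces are Lagrangian. For a finite-dimensional
subspace $F$ we have $\dim X/F^\omega=\dim F$ and $F^{\omega\omega}=F$, and
$X=F\oplus F^\omega$ if $F$ is symplectic. Since
$\lambda+\mu\subset(\lambda\cap\mu)^\omega$, comparing codimensions gives
\begin{equation}\label{e:sum}
\lambda+\mu=(\lambda\cap\mu)^\omega\qquad\text{for }\lambda\in\Ff(\mu).
\end{equation}

\begin{proposition}[{\cite[Proposition 2.3.1 and Chapter 3]{BoZh18}}]\label{p:maslov}
Each path $(\lambda(t),\mu(t))$, $t\in[a,b]$, with $\lambda(t)\in\Ff(\mu(t))$
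has a Maslov index $\Mas\{\lambda,\mu\}\in\ZZ$ with the following properties.
\begin{enumerate}
\item[(a)] It is invariant under homotopies with fixed endpoints and additive
under catenation.
\item[(b)] It is additive under symplectic direct sums.
\item[(c)] It vanishes if $\dim(\lambda(t)\cap\mu(t))$ is constant.
\item[(d)] $\Mas\{\lambda,\mu\}+\Mas\{\mu,\lambda\}
=\dim(\lambda(a)\cap\mu(a))-\dim(\lambda(b)\cap\mu(b))$.
\item[(e)] If $\dim X<+\infty$, it is the index of \cite[Definition 2.2]{ZWZ18}.
\end{enumerate}
\end{proposition}

Let $\lambda,\mu$ be paths on $[0,1]$ with $\lambda(r)\in\Ff(\mu(t))$ for all
$r,t$. Applying (a) to the boundary of the square, we get
\begin{equation}\label{e:square}
s(\lambda;\mu(0),\mu(1))=s(\lambda(0),\lambda(1);\mu).
\end{equation}

We need one finite-dimensional computation. Let $\dim X<+\infty$,
$\omega(x,y)=\langle Jx,y\rangle$ and $\alpha,\beta\in\Ll(X)$. The paths
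$(e^{-tJ}\alpha,\beta)$ and $(\alpha,e^{tJ}\beta)$ have the negative definite
crossing form $-\|Jx\|^2$. By \cite[Proposition 2.5]{ZWZ18}, for small
$\delta>0$ they have no crossing in $(0,\delta]$, and
\begin{equation}\label{e:rotation}
\Mas\{e^{-tJ}\alpha,\beta;\,t\in[0,\delta]\}
=\Mas\{\alpha,e^{tJ}\beta;\,t\in[0,\delta]\}=0.
\end{equation}

\begin{lemma}\label{l:split}
Let $V$ be a finite-dimensional symplectic subspace of $X$.
\begin{enumerate}
\item[(a)] If $\alpha\in\Ll(X)$ contains some $M\in\Ll(V)$, then
$\alpha\cap V=M$ and $\alpha=M\oplus(\alpha\cap V^\omega)$.
\item[(b)] Let $(\lambda,\mu)$ be a path as in Proposition \ref{p:maslov}.
Assume that each $\lambda(t)$ and each $\mu(t)$ contains a Lagrangian subspace
of $V$, and that $\dim(\lambda(t)\cap\mu(t)\cap V^\omega)$ is constant. Then
$\Mas\{\lambda,\mu\}=\Mas\{\lambda\cap V,\mu\cap V\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
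(a) Write $x\in\alpha$ as $x_0+x_1$ with $x_0\in V$ and $x_1\in V^\omega$. For
$v\in M$ we have $\omega(x_0,v)=\omega(x,v)=0$. So $x_0\in M$ and
$x_1\in\alpha$.

(b) By (a), the path is the direct sum of a path of Lagrangian pairs in $V$ and
one in $V^\omega$. Both are continuous, because the projections onto $V$ and
$V^\omega$ are bounded. The pairs in $V$ have index $0$, hence so do those in
$V^\omega$. Now apply Proposition \ref{p:maslov}(b),(c).
\end{proof}

\section{Calculation of the H\"ormander index by the triple index}\label{s:calculation}

Throughout this section $(X,\omega)$ is a symplectic Banach space and
$\mu_1,\mu_2\in\Ll(X)$. We prove \eqref{e:main-a} for two special kinds of
paths, and then show that these generate all paths up to homotopy.

\subsection{The form $Q(\cdot,\cdot;\cdot)$ under reduction}

For isotropic subspaces $\alpha,\beta,\gamma$, the Hermitian form
$Q(\alpha,\beta;\gamma)$ on $\alpha\cap(\beta+\gamma)$ is given by
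\begin{equation}\label{e:Q}
Q(\alpha,\beta;\gamma)(x,x'):=\omega(x,y'),\qquad
x'=-y'+z',\quad y'\in\beta,\ z'\in\gamma.
\end{equation}
It is shown in \cite[\S3.1 and Lemma 3.2]{ZWZ18}, with no restriction on the
dimension, that the form is well defined and that
\begin{equation}\label{e:cyclic}
Q(\alpha,\gamma;\beta)=-Q(\alpha,\beta;\gamma),\qquad
m^\pm(Q(\alpha,\beta;\gamma))=m^\pm(Q(\beta,\gamma;\alpha)).
\end{equation}

\begin{definition}\label{d:triple}
The \emph{triple index} of $\alpha,\beta,\gamma\in\Ll(X)$ is
\[
i(\alpha,\beta,\gamma):=m^+(Q(\alpha,\beta;\gamma))
+\dim\frac{\alpha\cap\gamma}{\alpha\cap\beta\cap\gamma}\in\{0,1,\dots,+\infty\}.
\]
\end{definition}

In finite dimensions this is Duistermaat's index, by \cite[Lemma 3.13]{ZWZ18}.

The next lemma is a version of a classical index formula (cf.
\cite{BTZ82,Vi24}). We include the proof because $D$ carries no topology.

\begin{lemma}\label{l:inertia}
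Let $q$ be a Hermitian form on a vector space $D$, and let $G\supset\ker q$ be a
finite-dimensional subspace. Then
\[
m^+(q)+m^0(q)=m^+(q|_G)+m^0(q|_G)+m^+(q|_{G^q}).
\]
\end{lemma}
\begin{proof}
Passing to $D/\ker q$ lowers both sides by $m^0(q)$, so we may assume
$\ker q=\{0\}$. Write $G=G_1\oplus Z$ with $Z:=\ker(q|_G)$. Then
$D=G_1\oplus G_1^q$, and $q$ is non-degenerate on $G_1^q\supset Z$. Choose
$Z'\subset G_1^q$ which $q$ pairs perfectly with $Z$. On
$W:=G_1\oplus Z\oplus Z'$ the form is non-degenerate, with positive index
$m^+(q|_G)+\dim Z$. We have $D=W\oplus W^q$ and $G^q=Z\oplus W^q$. Hence
$m^+(q|_{G^q})=m^+(q|_{W^q})$, and the formula follows.
\end{proof}

Let $\lambda_0\in\Ll(X)$, let $F\subset X$ be finite-dimensional, and set
\begin{equation}\label{e:epsilon}
\epsilon:=\lambda_0\cap F^\omega,\qquad d:=\dim\lambda_0/\epsilon,\qquad
X_\epsilon:=\epsilon^\omega/\epsilon.
\end{equation}
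Let $\pi:\epsilon^\omega\to X_\epsilon$ be the quotient map, and write
$\pi\alpha:=\pi(\alpha\cap\epsilon^\omega)$ for each subspace $\alpha$. The
invariance of the Maslov index under reduction is studied in
\cite[Chapter 3]{BoZh18}. The case that we need has a short proof.

\begin{lemma}\label{l:reduce}
Let $\mu\in\Ff(\lambda_0)$. Then $X_\epsilon$ is a symplectic space of dimension
$2d$, and $\pi\mu\in\Ll(X_\epsilon)$. Each $\lambda\in\Ll(X)$ containing
$\epsilon$ belongs to $\Ff(\mu)$, and satisfies $\pi\lambda\in\Ll(X_\epsilon)$
and
\begin{equation}\label{e:reduce-dim}
\dim(\lambda\cap\mu)=\dim(\pi\lambda\cap\pi\mu)+\dim(\epsilon\cap\mu).
\end{equation}
For each path $\lambda$ of such subspaces we have
$\Mas\{\lambda,\mu\}=\Mas\{\pi\lambda,\pi\mu\}$.
\end{lemma}
\begin{proof}
Since $\epsilon=(\lambda_0+F)^\omega$, we have
$\epsilon^{\omega\omega}=\epsilon$. So $\omega$ induces a non-degenerate form on
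$X_\epsilon$, and $\lambda/\epsilon$ is Lagrangian for each Lagrangian
$\lambda\supset\epsilon$. Taking $\lambda=\lambda_0$ gives
$\dim X_\epsilon=2d$. Thus $\dim\lambda/\epsilon=d$ for each such $\lambda$, and
the pairs $(\epsilon,\mu)$, $(\lambda,\mu)$, $(\epsilon^\omega,\mu)$ are
Fredholm of indices $-d$, $0$, $d$. As
$\epsilon^\omega+\mu\subset(\epsilon\cap\mu)^\omega$, we get
\[
\dim(\epsilon^\omega\cap\mu)=d+\dim X/(\epsilon^\omega+\mu)\geq d+\dim(\epsilon\cap\mu).
\]
So the isotropic subspace $\pi\mu$ has dimension at least $d$, and it is
Lagrangian. From $\epsilon\subset\lambda$ we get
$\pi\lambda\cap\pi\mu=\pi(\lambda\cap\mu)$, which gives \eqref{e:reduce-dim}.

Choose a complement $M$ of $\mu\cap\epsilon$ in $\mu\cap\epsilon^\omega$, and
extend it to a complement $V$ of $\epsilon$ in $\epsilon^\omega$. Then $\pi|_V$
is a symplectic isomorphism onto $X_\epsilon$. It maps $M$ onto $\pi\mu$ and
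$\lambda(t)\cap V$ onto $\pi\lambda(t)$. Moreover
$\lambda(t)\cap V^\omega=\epsilon$ for all $t$. Lemma \ref{l:split} gives the
last assertion.
\end{proof}

The triple index is not invariant under this reduction, but it changes only by
a constant.

\begin{proposition}\label{p:reduce-triple}
Let $\lambda_0\in\Ff(\mu_1,\mu_2)$, and let $\epsilon$ be as in
\eqref{e:epsilon}. There is a $c\in\ZZ\cup\{+\infty\}$ such that
\begin{equation}\label{e:reduce-triple}
i(\lambda,\mu_1,\mu_2)=i(\pi\lambda,\pi\mu_1,\pi\mu_2)+c
\end{equation}
for every $\lambda\in\Ll(X)$ containing $\epsilon$.
\end{proposition}
\begin{proof}
Set $q:=Q(\lambda,\mu_1;\mu_2)$, $\bar q:=Q(\pi\lambda,\pi\mu_1;\pi\mu_2)$,
$M_k:=\mu_k\cap\epsilon^\omega$, and
\[
D:=\lambda\cap(\mu_1+\mu_2),\qquad G:=\lambda\cap(M_1+M_2),\qquad
K:=\lambda\cap\mu_1+\lambda\cap\mu_2.
\]
Then $K\subset G\subset D$, and $M_1,M_2,G$ are finite-dimensional.

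\textbf{Step 1.} The kernel of $q$.

By \eqref{e:sum},
\[
K^\omega=(\lambda+\mu_1)\cap(\lambda+\mu_2)=\lambda+\mu_1\cap(\lambda+\mu_2).
\]
The vectors $y'$ which occur in \eqref{e:Q} for $x'\in D$ fill
$\mu_1\cap(\lambda+\mu_2)$. Since $D\subset\lambda^\omega$, it follows that
$\ker q=D\cap K^{\omega\omega}=K$. Hence
\begin{equation}\label{e:i-kernel}
i(\lambda,\mu_1,\mu_2)=m^+(q)+m^0(q)-\dim(\lambda\cap\mu_1),
\end{equation}
and the same formula holds in $X_\epsilon$.

\textbf{Step 2.} The space $G^q$.

For $x'\in G$ we may take $y'\in M_1$ and $z'\in M_2$ in \eqref{e:Q}, and these
vectors $y'$ fill $M_1\cap(\lambda+M_2)$. So $G^q=D\cap N^\omega$, where
\[
N:=\lambda+M_1\cap(\lambda+M_2)=(\lambda+M_1)\cap(\lambda+M_2)
=\epsilon^\omega\cap K^\omega.
\]
The last equality uses $\lambda+M_k=\epsilon^\omega\cap(\lambda+\mu_k)$. Thus
$\pi N$ is the annihilator of $\pi K$ in the finite-dimensional space
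$X_\epsilon$. A vector $x\in D$ therefore lies in $N^\omega$ if and only if
$\pi x\in\pi K$. We obtain
\[
G^q=D\cap(K+\epsilon)=K+\epsilon\cap(\mu_1+\mu_2),\qquad
m^+(q|_{G^q})=m^+(Q(\epsilon,\mu_1;\mu_2)).
\]

\textbf{Step 3.} The form $q|_G$.

The map $\pi$ sends $G$ onto $\pi\lambda\cap(\pi\mu_1+\pi\mu_2)$ with kernel
$\epsilon\cap(M_1+M_2)$, and $q|_G$ is the pull-back of $\bar q$. So
\[
m^+(q|_G)=m^+(\bar q),\qquad m^0(q|_G)=m^0(\bar q)+\dim(\epsilon\cap(M_1+M_2)).
\]
Now Lemma \ref{l:inertia}, \eqref{e:i-kernel} and \eqref{e:reduce-dim} give
\eqref{e:reduce-triple} with
\[
c=m^+(Q(\epsilon,\mu_1;\mu_2))+\dim(\epsilon\cap(M_1+M_2))-\dim(\epsilon\cap\mu_1),
\]
which does not involve $\lambda$.
\end{proof}

\subsection{The cross ratio}\label{ss:cross}

From now on we write $q_\lambda:=Q(\mu_1,\mu_2;\lambda)$. Let $y,w\in\mu_1$ and
$x,x'\in\lambda$ satisfy $y+x,\,w+x'\in\mu_2$. Then \eqref{e:Q} and
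$\omega(y+x,w+x')=0$ give
\begin{equation}\label{e:q}
q_\lambda(y,w)=-\omega(y,x')=\omega(x,w).
\end{equation}
For $\lambda\in\Tt(\mu_1,\mu_2)$, the form $q_\lambda$ is defined and bounded on
all of $\mu_1$, and \eqref{e:cyclic} gives
\begin{equation}\label{e:i-transversal}
i(\lambda,\mu_1,\mu_2)=m^+(q_\lambda).
\end{equation}

Let $\lambda_1\in\Tt(\mu_1,\mu_2)$, and let $\lambda_2\in\Ll(X)$ be
complementary to $\mu_1$. There are bounded operators $A:\mu_1\to\lambda_1$ and
$B:\lambda_1\to\mu_1$ with $\mu_2=\Gr(A)$ and $\lambda_2=\Gr(B)$. For real $t$
the spaces $\Gr(tA)$ and $\Gr(tB)$ are isotropic and have isotropic complements,
so they are Lagrangian. Set $R:=I-BA$. For $y\in\mu_1$ we have
\begin{equation}\label{e:R}
y+Ay=Ry+(Ay+BAy),\qquad Ay+BAy\in\lambda_2.
\end{equation}
So $R$ is the projection $I+A:\mu_1\to\mu_2$ along $\lambda_1$ followed by the
projection onto $\mu_1$ along $\lambda_2$. This is the operator cross ratio
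(cf. \cite{Ze06}).

\begin{lemma}\label{l:cross}
With this notation the following hold.
\begin{enumerate}
\item[(a)] We have $\lambda_2\cap\mu_2=(I+A)\ker R$. The space $\lambda_2$
belongs to $\Ff(\mu_1,\mu_2)$ if and only if $R$ is Fredholm of index $0$, and
to $\Tt(\mu_1,\mu_2)$ if and only if $R$ is invertible.
\item[(b)] If $R$ is invertible, then
$q_{\lambda_1}(y,w)=q_{\lambda_2}(Ry,w)$ for all $y,w\in\mu_1$, and $R$ is
symmetric with respect to both forms.
\item[(c)] Along a path $\lambda$ in $\Tt(\mu_1,\mu_2)$, the forms
$q_{\lambda(t)}$ are congruent to each other by bounded invertible operators on
$\mu_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Under the isomorphisms $I+A:\mu_1\to\mu_2$ and $X/\lambda_2\cong\mu_1$, the
natural map $\mu_2\to X/\lambda_2$ becomes $R$.

(b) By \eqref{e:q} and \eqref{e:R},
\[
q_{\lambda_2}(Ry,w)=\omega(Ay+BAy,w)=\omega(Ay,w)=q_{\lambda_1}(y,w).
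\]
As both forms are Hermitian, $R$ is $q_{\lambda_2}$-symmetric. Then
$q_{\lambda_1}(Ry,w)=q_{\lambda_2}(Ry,Rw)=q_{\lambda_1}(y,Rw)$.

(c) We take a square root, as in the proof of the Morse lemma in \cite{Pa63}. If
$\lambda_2$ is close to $\lambda_1$, then $\|BA\|<1$, and the binomial series
defines an invertible operator $C$ with $C^2=R$. The series has real
coefficients, so $C$ is $q_{\lambda_2}$-symmetric. By (b),
$q_{\lambda_1}(y,w)=q_{\lambda_2}(Cy,Cw)$. Thus the congruence class of
$q_\lambda$ is locally constant on $\Tt(\mu_1,\mu_2)$.
\end{proof}

\subsection{The triple index along a path}

In \cite{ZWZ18}, transversality is reached by the rotation $e^{tJ}$. A Banach
space has no operator $J$ in general, so we rotate a finite-dimensional subspace
only.

Let $\lambda\in\Ff(\mu_1,\mu_2)$ and $K:=\lambda\cap\mu_1+\lambda\cap\mu_2$.
Choose $L$ with $X=K^\omega\oplus L$. Since $K$ is isotropic and $\omega$ pairs
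it perfectly with $L$, the space $V:=K\oplus L$ is symplectic and $K\in\Ll(V)$.
Choose an inner product on $V$, write $\omega|_V=\langle J_V\cdot,\cdot\rangle$,
and define symplectic automorphisms of $X$ by
\[
g_t:=e^{-tJ_V}\oplus I_{V^\omega}.
\]
For each $\alpha\in\Ll(X)$ we have $(g_t\alpha)\cap V^\omega=\alpha\cap V^\omega$.
So by Lemma \ref{l:reduce}, $g_t$ preserves $\Ff(\mu)$ for every $\mu\in\Ll(X)$.

\begin{lemma}\label{l:push}
For all small $\delta>0$, the space $\lambda':=g_\delta\lambda$ belongs to
$\Tt(\mu_1,\mu_2)$, and
\[
\Mas\{g_t\lambda,\mu_k;\,t\in[0,\delta]\}=0,\qquad k=1,2.
\]
\end{lemma}
\begin{proof}
Set $\epsilon:=\lambda\cap V^\omega$. By Lemma \ref{l:split}(a),
$g_t\lambda=e^{-tJ_V}K\oplus\epsilon$. By Lemma \ref{l:reduce},
$\dim X_\epsilon=2\dim K$, so $\pi$ identifies $V$ with $X_\epsilon$. Also
$\epsilon\cap\mu_k\subset K\cap V^\omega=\{0\}$. Both assertions now follow from
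Lemma \ref{l:reduce} and the computation \eqref{e:rotation}, applied to $K$ and
$\pi\mu_k$.
\end{proof}

Such a $\lambda'$ is what we called a push-off of $\lambda$. By catenation with
the paths of Lemma \ref{l:push},
\begin{equation}\label{e:push}
\Ss(\lambda_1,\lambda_2;\mu_1,\mu_2)=\Ss(\lambda_1',\lambda_2';\mu_1,\mu_2).
\end{equation}

Call a path $\lambda$ in $\Ff(\mu_1,\mu_2)$ \emph{transversal} if it stays in
$\Tt(\mu_1,\mu_2)$. Call it \emph{reducible} if there is a finite-dimensional $F$
such that $\epsilon:=\lambda(t)\cap F^\omega$ does not depend on $t$.

\begin{lemma}\label{l:paths}
Each path in $\Ff(\mu_1,\mu_2)$ is homotopic in this space, with fixed
endpoints, to a finite catenation of transversal paths and reducible paths.
\end{lemma}
\begin{proof}
Let $\lambda(r)$ be the path. For each $r_0$, apply Lemma \ref{l:push} to
$\lambda(r_0)$. Since $\Tt(\mu_1,\mu_2)$ is open, it contains
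$g_\delta\lambda(r)$ for all $r$ near $r_0$. By compactness we can divide the
parameter interval into finitely many intervals $[a,b]$, each with its own $g$
and $\delta$, on which the path $g_\delta\lambda$ is transversal. The map
$(r,t)\mapsto g_t\lambda(r)$ on $[a,b]\times[0,\delta]$ deforms
$\lambda|_{[a,b]}$ into the catenation of the reducible path $g_t\lambda(a)$,
the transversal path $g_\delta\lambda(r)$ and the reducible path
$g_{\delta-t}\lambda(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:triple}]
(a) The validity of \eqref{e:main-a} is preserved by catenation and by homotopy
with fixed endpoints. By Lemma \ref{l:paths} two cases remain.

If $\lambda$ is transversal, both Maslov indices vanish, and the triple index is
constant by \eqref{e:i-transversal} and Lemma \ref{l:cross}(c).

If $\lambda$ is reducible, Lemma \ref{l:reduce} and \eqref{e:ZWZ} in
$X_\epsilon$ give
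\[
i(\pi\lambda_1,\pi\mu_1,\pi\mu_2)
=s(\lambda;\mu_1,\mu_2)+i(\pi\lambda_2,\pi\mu_1,\pi\mu_2).
\]
Adding the constant $c$ of Proposition \ref{p:reduce-triple} to both sides, we
obtain \eqref{e:main-a}.

(b) Set $d_{jk}:=\dim(\lambda_j\cap\mu_k)$. By (a) and Proposition
\ref{p:maslov}(d),
\begin{align*}
i(\mu_1,\lambda_1,\lambda_2)
&=\Mas\{\mu,\lambda_2\}-\Mas\{\mu,\lambda_1\}+i(\mu_2,\lambda_1,\lambda_2)\\
&=-s(\lambda_1,\lambda_2;\mu)+d_{21}-d_{22}-d_{11}+d_{12}+i(\mu_2,\lambda_1,\lambda_2).
\end{align*}
By \eqref{e:cyclic} and Definition \ref{d:triple},
$i(\lambda_1,\lambda_2,\mu_k)=i(\mu_k,\lambda_1,\lambda_2)+d_{1k}-d_{2k}$.
Substitution gives \eqref{e:main-b}.
\end{proof}

Triple indices are non-negative. So Theorem \ref{t:triple}(a), applied to
$(\mu_1,\mu_2)$ and to $(\mu_2,\mu_1)$, gives bounds which involve the initial
point only.

\begin{corollary}
Each path $\lambda:[a,b]\to\Ff(\mu_1,\mu_2)$ satisfies
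\[
-i(\lambda(a),\mu_2,\mu_1)\leq\Mas\{\lambda,\mu_2\}-\Mas\{\lambda,\mu_1\}
\leq i(\lambda(a),\mu_1,\mu_2).
\]
\end{corollary}

\section{The existence of the H\"ormander index}\label{s:existence}

We now turn to quadruples whose triple indices may be infinite. We first
calculate $s(\lambda;\mu_1,\mu_2)$ for one particular path, and then decide
whether the path matters.

\subsection{The index of a segment}

In this subsection $X$ is still an arbitrary symplectic Banach space.

\begin{proposition}\label{p:segment}
Let $\lambda_1,\lambda_2\in\Tt(\mu_1,\mu_2)$, and let $A,B,R$ be as in
\S\ref{ss:cross}. Assume that $R-zI$ is Fredholm for all $z<0$. Then the sum $E$
of the root spaces of $R$ for negative eigenvalues is finite-dimensional, the
path $\lambda(t):=\Gr(tB)$, $t\in[0,1]$, lies in $\Ff(\mu_1,\mu_2)$, and
\[
s(\lambda;\mu_1,\mu_2)=\sign(q_{\lambda_1}|_E).
\]
\end{proposition}
\begin{proof}
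Write $q_j:=q_{\lambda_j}$. The cross ratio attached to $\lambda(t)$ is
$R_t:=(1-t)I+tR$. It is Fredholm for all $t\in[0,1]$, and of index $0$ by
continuity. By Lemma \ref{l:cross}(a), the path lies in $\Ff(\mu_1,\mu_2)$.

The operator $R-zI$ is Fredholm on a connected neighborhood of $(-\infty,0]$ and
invertible at $z=0$. By the analytic Fredholm theorem, the negative spectrum of
$R$ consists of finitely many isolated eigenvalues of finite algebraic
multiplicity. So $\dim E<+\infty$, and there is a real polynomial $p$ with
\[
E=\ker p(R),\qquad\mu_1=E\oplus\im p(R).
\]
By Lemma \ref{l:cross}(b), this sum is $q_1$-orthogonal. If $y\in\ker(q_1|_E)$,
then $\omega(Ay,w)=0$ for all $w\in\mu_1$, so $Ay\in\lambda_1\cap\mu_1=\{0\}$.
Then $Ry=y$, and $y\in E$ forces $y=0$. Hence $q_1|_E$ is non-degenerate. As
$RE=E$, so is $q_2|_E$.

It follows that $A$ is injective on $E$, and that $\omega$ pairs the isotropic
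spaces $AE$ and $E$ perfectly. So $V:=E\oplus AE$ is symplectic. Since
$BAE=(I-R)E\subset E$, the spaces
\[
E\subset\mu_1,\qquad(I+A)E\subset\mu_2,\qquad(I+tB)AE\subset\lambda(t)
\]
lie in $V$. They have dimension $\dim E$, so they are Lagrangian in $V$.
Moreover, $\lambda(t)\cap\mu_1=\{0\}$ and
$\lambda(t)\cap\mu_2=(I+A)\ker R_t\subset V$. By Lemma \ref{l:split}, both Maslov
indices can be calculated in $V$. There \eqref{e:ZWZ} and
\eqref{e:i-transversal} give
\[
s(\lambda;\mu_1,\mu_2)=m^+(q_1|_E)-m^+(q_2|_E).
\]
For $t\in[0,1]$ the operator $(1-t)R-tI$ has only negative eigenvalues on $E$.
So the forms
\[
(1-t)q_1-tq_2=q_2\bigl(((1-t)R-tI)\,\cdot\,,\cdot\bigr)
\]
are non-degenerate on $E$. They join $q_1|_E$ to $-q_2|_E$, and therefore
$m^+(q_2|_E)=m^-(q_1|_E)$.
\end{proof}

\subsection{Existence in strong symplectic Hilbert spaces}

In this subsection $X$ is a strong symplectic Hilbert space. A bounded form
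$\langle T\cdot,\cdot\rangle$ on a Hilbert space is essentially non-positive if
and only if the spectral subspace of $T$ for $[\delta,+\infty)$ is
finite-dimensional for each $\delta>0$. Equivalently, the image $\hat T$ of $T$
in the Calkin algebra satisfies $\hat T\leq0$.

\begin{lemma}\label{l:type}
If $q_{\lambda(t)}$ is essentially non-positive at one point of a path in
$\Ff(\mu_1,\mu_2)$, then it is so at every point. The same holds for essential
non-negativity. For $\lambda\in\Ff(\mu_1,\mu_2)$, the form $q_\lambda$ is
essentially non-negative if and only if $Q(\mu_2,\mu_1;\lambda)$ is essentially
non-positive.
\end{lemma}
\begin{proof}
By Lemma \ref{l:paths} it suffices to consider transversal and reducible paths.
For the former, use Lemma \ref{l:cross}(c). Along a reducible path the forms
agree on $\mu_1\cap(\mu_2+\epsilon)$. This space has finite codimension in
$\mu_1$, and restriction to a subspace of finite codimension affects neither
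property.

For the last assertion we may therefore replace $\lambda$ by a push-off. Writing
$\mu_2=\Gr(A)$ with $A:\mu_1\to\lambda$, we get from \eqref{e:q}
\[
Q(\mu_2,\mu_1;\lambda)(y+Ay,w+Aw)=\omega(-Ay,w+Aw)=-q_\lambda(y,w).\qedhere
\]
\end{proof}

The rotation $e^{tJ}$ of \cite[Lemma 3.15]{ZWZ18} has a second use here: it
makes the triple index finite.

\begin{lemma}\label{l:regularize}
Let $\lambda$ be a path from $\lambda_1$ to $\lambda_2$ in $\Ff(\mu_1,\mu_2)$,
and assume that $q_{\lambda_1}$ is essentially non-positive. Set
$\nu_t:=e^{tJ}\mu_2$. Then for all small $t>0$ the indices
$i(\lambda_j,\mu_1,\nu_t)$ are finite, and
\[
s(\lambda;\mu_1,\mu_2)=i(\lambda_1,\mu_1,\nu_t)-i(\lambda_2,\mu_1,\nu_t).
\]
\end{lemma}
\begin{proof}
Let $\lambda_1'$ be a push-off of $\lambda_1$. By openness and compactness, for
small $|t|$ the path $\lambda$ and the path of Lemma \ref{l:push} from
$\lambda_1$ to $\lambda_1'$ lie in $\Ff(\mu_1,\nu_t)$, and
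$\lambda_1'\in\Tt(\mu_1,\nu_t)$.

\textbf{Step 1.} The triple indices are finite.

Write $\nu_t=\Gr(A_t)$ with $A_t:\mu_1\to\lambda_1'$. If $P$ is the projection
onto $\mu_1$ along $\lambda_1'$, then
$A_t=(I-P)e^{tJ}(I+A_0)\bigl(Pe^{tJ}(I+A_0)\bigr)^{-1}$, which is smooth in
norm. Let $y\in\mu_1$ and $z:=y+A_0y\in\mu_2$. Differentiating
$e^{-tJ}(y+A_ty)\in\mu_2$ at $t=0$, we get $\dot A_0y-Jz\in\mu_2$. So
\[
\omega(\dot A_0y,y)=\omega(\dot A_0y,z)=\omega(Jz,z)=-\|z\|^2.
\]
Since $y=Pz$, there is a $\kappa>0$ such that, for small $t>0$ and all
$y\in\mu_1$,
\[
Q(\mu_1,\nu_t;\lambda_1')(y,y)=\omega(A_ty,y)\leq q_{\lambda_1'}(y,y)-\kappa t\|y\|^2.
\]
By Lemma \ref{l:type}, $q_{\lambda_1'}$ is essentially non-positive. So the form
on the right has finite positive index, and
$i(\lambda_1',\mu_1,\nu_t)<+\infty$ by \eqref{e:i-transversal}. By Theorem
\ref{t:triple}(a), both $i(\lambda_j,\mu_1,\nu_t)$ are finite, and
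\[
s(\lambda;\mu_1,\nu_t)=i(\lambda_1,\mu_1,\nu_t)-i(\lambda_2,\mu_1,\nu_t).
\]

\textbf{Step 2.} We have $\Mas\{\lambda,\nu_t\}=\Mas\{\lambda,\mu_2\}$ for small
$t>0$.

By \eqref{e:square} it suffices to show that
$\Mas\{\lambda_j,\nu_r;\,r\in[0,t]\}=0$ for $j=1,2$. Set
$K:=\lambda_j\cap\mu_2$ and $V:=K\oplus JK$. Then $V$ and $V^\omega=V^\perp$ are
$J$-invariant, and $K\in\Ll(V)$. The spaces $\lambda_j\cap V^\omega$ and
$\nu_r\cap V^\omega$ are complementary in $V^\omega$ for $r=0$, and hence for
small $r$. By Lemma \ref{l:split} and \eqref{e:rotation}, the index in question
equals $\Mas\{K,e^{rJ}K;\,r\in[0,t]\}=0$.
\end{proof}

Next we write the cross ratio in terms of self-adjoint operators. Fix
$\lambda_1\in\Tt(\mu_1,\mu_2)$ and use the notation of \S\ref{ss:cross}. Define
$\rho:\lambda_1\to\mu_1$ by $\langle\rho x,y\rangle=\omega(x,y)$ for
$y\in\mu_1$. It is an isomorphism, because
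$X=J\lambda_1\oplus J\mu_1=J\lambda_1\oplus\mu_1^\perp$. The operator
$T:=\rho A$ represents $q_{\lambda_1}$. For $B=S\rho$ we have
\[
\omega(x+Bx,x'+Bx')=\langle\rho x,S\rho x'\rangle-\langle S\rho x,\rho x'\rangle.
\]
So the Lagrangian complements of $\mu_1$ are the spaces $\lambda_2=\Gr(S\rho)$
with $S$ bounded and self-adjoint on $\mu_1$, and
\begin{equation}\label{e:ST}
R=I-ST.
\end{equation}
If $R$ is invertible, then $TR^{-1}$ represents $q_{\lambda_2}$, by Lemma
\ref{l:cross}(b).

\begin{lemma}\label{l:calkin}
Let $\lambda_1,\lambda_2\in\Tt(\mu_1,\mu_2)$. If $q_{\lambda_1}$ and
$q_{\lambda_2}$ are both essentially non-positive, or both essentially
non-negative, then $R-zI$ is Fredholm for all $z<0$.
\end{lemma}
\begin{proof}
We may assume that $\dim\mu_1=+\infty$. Replacing $(S,T)$ by $(-S,-T)$ does not
change $R$, so it suffices to treat the non-positive case. In the Calkin algebra
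write $\hat T=-h^2$ with $h\geq0$, and set $u:=1+h\hat Sh$. The operator
$R^*(TR^{-1})R=T-TST$ has image $-huh$. Since $TR^{-1}$ has non-positive image,
we get $huh\geq0$.

Represent the Calkin algebra faithfully on a Hilbert space. The self-adjoint
operator $u$ is the identity on $\ker h$. It therefore preserves
$(\ker h)^\perp=\overline{\im h}$, where it is non-negative because $huh\geq0$.
Thus $u\geq0$. The spectra of $\hat R=1+(\hat Sh)h$ and $u=1+h(\hat Sh)$ agree
outside $\{1\}$. So $\hat R$ has no negative spectrum.
\end{proof}

For $\delta>0$, let $H\subset\mu_1$ be the spectral subspace of $T$ for
$\{\tau;\,|\tau|\geq\delta\}$. Write $T|_H=W\Sigma W$, where $W:=|T|^{1/2}|_H$ is
invertible and $\Sigma$ is the sign of $T|_H$. For a bounded self-adjoint
operator $C$ on $H$, set
\[
S_C:=W^{-1}(\Sigma-C)W^{-1}\oplus0,\qquad\lambda_C:=\Gr(S_C\rho),
\]
with respect to $\mu_1=H\oplus(\mu_1\cap H^\perp)$. Then
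$\lambda_\Sigma=\lambda_1$, and by \eqref{e:ST} the cross ratio attached to
$\lambda_C$ is
\begin{equation}\label{e:RC}
R_C=W^{-1}C\Sigma W\oplus I.
\end{equation}
We use this family to transplant the standard loop of spectral flow one, which
is built from the bilateral shift.

\begin{lemma}\label{l:loop}
Let $\lambda_1\in\Ff(\mu_1,\mu_2)$. If $q_{\lambda_1}$ is neither essentially
non-positive nor essentially non-negative, then there is a loop $\lambda$ at
$\lambda_1$ in $\Ff(\mu_1,\mu_2)$ with $s(\lambda;\mu_1,\mu_2)=1$.
\end{lemma}
\begin{proof}
By \eqref{e:push} and Lemma \ref{l:type}, we may assume
$\lambda_1\in\Tt(\mu_1,\mu_2)$. Choose $\delta$ so small that both eigenspaces of
$\Sigma$ are infinite-dimensional. Take an orthonormal family $(e_n)_{n\in\ZZ}$
in $H$ with $\Sigma e_n=e_n$ for $n\geq0$ and $\Sigma e_n=-e_n$ for $n<0$. Let
$U$ be the unitary operator on $H$ which sends $e_n$ to $e_{n+1}$ and fixes the
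vectors orthogonal to the family. With $P_0$ the orthogonal projection onto the
line through $e_0$, we have
\[
C:=U\Sigma U^*=\Sigma-2P_0,\qquad R_C=W^{-1}(I-2P_0)W\oplus I.
\]
Proposition \ref{p:segment} applies to $\lambda_1$ and $\lambda_C$. The space
$E$ is spanned by $y:=W^{-1}e_0$, and
$q_{\lambda_1}(y,y)=\langle\Sigma e_0,e_0\rangle=1$. So the segment from
$\lambda_1$ to $\lambda_C$ has $s=1$.

The unitary group of $H$ is path-connected in norm. Let $U_t$ join $I$ to $U$,
and set $C_t:=U_t\Sigma U_t^*$. By \eqref{e:RC}, the path $\lambda_{C_t}$ from
$\lambda_1$ to $\lambda_C$ is transversal, so it has $s=0$. The segment followed
by the reverse of this path is the required loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Write $\Ss:=\Ss(\lambda_1,\lambda_2;\mu_1,\mu_2)$. Suppose that $q_{\lambda_1}$
and $q_{\lambda_2}$ are essentially non-positive. By Lemma \ref{l:type}, so are
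$q_{\lambda_1'}$ and $q_{\lambda_2'}$. By Lemma \ref{l:calkin}, Proposition
\ref{p:segment} and \eqref{e:push}, the set $\Ss$ is not empty. Given two paths
from $\lambda_1$ to $\lambda_2$, choose $t$ so small that Lemma
\ref{l:regularize} applies to both. They then give the same value. So $\Ss$ has
one element, and \eqref{e:regularized} holds.

Interchanging $\mu_1$ and $\mu_2$ replaces $\Ss$ by $-\Ss$. By Lemma
\ref{l:type}, this reduces the essentially non-negative case to the previous
one.

Finally, suppose that neither case occurs and that $\Ss\neq\emptyset$. Then a
path joins $\lambda_1$ to $\lambda_2$. By Lemma \ref{l:type}, $q_{\lambda_1}$ is
neither essentially non-positive nor essentially non-negative. Preceding the
path by the integer multiples of the loop of Lemma \ref{l:loop}, we get
$\Ss=\ZZ$.
\end{proof}

\subsection{The signature formula}

A bounded operator is \emph{strictly singular} if it is not bounded below on any
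infinite-dimensional subspace. Such operators form an operator ideal containing
the compact operators, and adding one to a Fredholm operator gives a Fredholm
operator of the same index \cite{Ka58}.

\begin{proof}[Proof of Theorem \ref{t:signature}]
By \eqref{e:push} and Lemma \ref{l:type}, we may assume that
$\lambda_j=\lambda_j'$. In case (ii), the index exists by Theorem \ref{t:exist},
and the rest follows from Lemma \ref{l:calkin} and Proposition \ref{p:segment}.

In case (i), the operator $A$ is the composition
$\mu_1\cong\mu_2\to X/\mu_1\cong\lambda_1$, so it is strictly singular. Hence
$R-zI=(1-z)I-BA$ is Fredholm for $z<0$. By Proposition \ref{p:segment}, the right
side of \eqref{e:signature} belongs to $\Ss(\lambda_1,\lambda_2;\mu_1,\mu_2)$.

For independence of the path we argue as in the compact case
\cite[\S3.4]{BoZh18}. Set $\mu(t):=\Gr(tA)$, $t\in[0,1]$. For each
$\alpha\in\Ff(\mu_1)$, the map $\mu_1\to X/\alpha$, $y\mapsto y+tAy+\alpha$, is a
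strictly singular perturbation of a Fredholm operator of index $0$. So
$\alpha\in\Ff(\mu(t))$. By \eqref{e:square}, each path $\lambda$ from
$\lambda_1$ to $\lambda_2$ in $\Ff(\mu_1,\mu_2)$ satisfies
$s(\lambda;\mu_1,\mu_2)=s(\lambda_1,\lambda_2;\mu)$, and the right side does not
depend on $\lambda$.
\end{proof}

In these cases the two equalities of Theorem \ref{t:triple} hold with one and
the same integer.

\begin{corollary}
Under the assumptions of Theorem \ref{t:signature}, the integer
$s:=s(\lambda_1,\lambda_2;\mu_1,\mu_2)$ satisfies
\[
i(\lambda_1,\mu_1,\mu_2)=s+i(\lambda_2,\mu_1,\mu_2),\qquad
i(\lambda_1,\lambda_2,\mu_2)=s+i(\lambda_1,\lambda_2,\mu_1).
\]
\end{corollary}
\begin{proof}
Define $A$ and $B$ by means of $\lambda_1',\lambda_2'$, and set
$\mu(t):=\Gr(tA)$. For $r,t\in[0,1]$ the operator $I-rtBA$ is Fredholm of index
$0$, so $\Gr(rB)\in\Ff(\mu(t))$ by Lemma \ref{l:cross}(a). The paths of Lemma
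\ref{l:push} also lie in each $\Ff(\mu(t))$, since the rotations preserve this
set. So \eqref{e:square} gives $s(\lambda_1,\lambda_2;\mu)=s$, and Theorem
\ref{t:triple} applies.
\end{proof}

The next corollary explains the role of compactness in the earlier definitions.
It is necessary if the index is to exist for all $\lambda_1,\lambda_2$ at once.

\begin{corollary}
Let $X$ be a strong symplectic Hilbert space, and assume that
$\Ff(\mu_1,\mu_2)\neq\emptyset$. The following are equivalent.
\begin{enumerate}
\item[(i)] The natural map $\mu_2\to X/\mu_1$ is compact.
\item[(ii)] The H\"ormander index exists for all
$\lambda_1,\lambda_2\in\Ff(\mu_1,\mu_2)$.
\item[(iii)] $\Mas\{\lambda,\mu_1\}=\Mas\{\lambda,\mu_2\}$ for each loop
$\lambda$ in $\Ff(\mu_1,\mu_2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{t:signature} gives (i)$\Rightarrow$(ii), and comparison with a
constant loop gives (ii)$\Rightarrow$(iii). Assume that (i) fails. By Lemma
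\ref{l:push} we can fix $\lambda_1\in\Tt(\mu_1,\mu_2)$. Then $A$ and $T$ are not
compact, so $H$ is infinite-dimensional for some $\delta>0$. Let $C$ be a
self-adjoint involution on $H$ with two infinite-dimensional eigenspaces. By
\eqref{e:RC}, $\lambda_C\in\Tt(\mu_1,\mu_2)$, and the operator $TR_C^{-1}$ which
represents $q_{\lambda_C}$ equals $WCW$ on $H$. So Lemma \ref{l:loop} applies to
$\lambda_C$, and (iii) fails.
\end{proof}

\begin{example}\label{x:infinite}
Let $Y:=\ell^2\oplus\ell^2$, $X:=Y\oplus Y$ and $J(x,y):=(-y,x)$. Let $c>0$ be a
non-integer with integer part $[c]$, and set
\begin{gather*}
T:=(-I)\oplus\diag(1/n)_{n\geq1},\qquad S:=(-\tfrac12I)\oplus cI,\\
\mu_1:=Y\oplus0,\quad\mu_2:=\{(y,-Ty)\},\quad
\lambda_1:=0\oplus Y,\quad\lambda_2:=\{(-Sy,y)\}.
\end{gather*}
The cross ratio $R=I-ST=\frac12I\oplus\diag(1-c/n)$ is invertible. Neither
$\mu_2\to X/\mu_1$ nor $\lambda_2\to X/\lambda_1$ is compact. The forms
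$q_{\lambda_1}$, $q_{\lambda_2}$, $Q(\lambda_1,\lambda_2;\mu_1)$ and
$Q(\lambda_1,\lambda_2;\mu_2)$ are represented by $T$, $TR^{-1}$, $-S$ and
$-R^{-1}S$. Each has $m^+=m^-=+\infty$. By \eqref{e:cyclic}, any three distinct
members of the quadruple, in any order, have infinite triple index.

However, $T$ and $TR^{-1}=(-2I)\oplus\diag(1/(n-c))$ are essentially
non-positive. So the H\"ormander index exists, and \eqref{e:signature} gives
\[
s(\lambda_1,\lambda_2;\mu_1,\mu_2)=[c].
\]
The two terms in \eqref{e:regularized} are $N_t$ and $N_t-[c]$, where $N_t$ is
the number of positive integers less than $\cot t$. Both tend to $+\infty$ as
$t\to0^+$.
\end{example}

\end{document}
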